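# Activated magnetoresistance of two Hubbard bands in 2D: a role of spin relaxation

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the Zeeman magnetoresistance (MR) of a 2D insulator in which the lower and upper Hubbard bands coexist at the Fermi level, for an arbitrary spin relaxation time $\tau_s$. When the Zeeman energy is a small fraction of the hopping band width, $\ln\rho$ is the middle one of three linear functions of $g\mu_BH/T$. Their slopes are $p(1-p)$, $1$ and $p$, where $p\le1/2$ is the share of the weaker band in the density of states. The first slope is known from perturbation theory. The other two are new and arise because current can pass between the bands at low cost only if spins flip. On the branch of slope $1$ the resistivity equals $(T\tau_s/e^2)\exp(g\mu_BH/T)$ within a bounded factor. An Arrhenius law with the bare $g$-factor thus appears without any peak or tail of the upper band, from both Mott and Efros–Shklovskii hopping. The results are proved for the spin-resolved Miller–Abrahams network.

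## 1. Introduction

A parallel magnetic field strongly raises the resistance of 2D systems near the metal–insulator transition (see the review [1]). The effect persists deep in the insulator, where variable range hopping at $H=0$ gives way to a nearly activated temperature dependence.

Kozub and Agrinskaya [2] attributed this behavior to the upper Hubbard band (UHB). In their picture the field lowers the Fermi level into a Gaussian tail of the UHB. Optimizing a single hop then gives an approximately activated law, from which they extracted $g$-factors. The law depends on the assumed tail, and it leaves out hops between the two bands.

Such hops are the basis of the Kurobe–Kamimura mechanism [3]. Its percolation theory was developed by Clarke, Glazman and Matveev [4] and by Meir [5]. Using the perturbation rule of Shklovskii and Efros [6], Ref. [4] obtained the weak-field slope $p(1-p)\le1/4$. These theories assign one potential to each site, which amounts to instantaneous spin relaxation. They do not yield an activation energy equal to the Zeeman energy.

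Finite spin relaxation was included in the Miller–Abrahams network by Shumilin and Kabanov [7], and we use a network of that kind. Spin flips are also known to control the current in blockaded double dots [8] and in percolation models of organic MR [9], where the spins are essentially unpolarized. To our knowledge, their effect on the exponent of the Zeeman MR has not been determined.

Below we determine this exponent for all $\tau_s$ at once. We obtain an exact activated law in place of the approximate one of Ref. [2], prove the coefficient of Ref. [4], and find the range of $\tau_s$ in which each branch holds.

## 2. Formulation of the model

Localized states of radius $a$ form a Poisson set in the plane, with density of states $\nu|\varepsilon|^\alpha$ for $|\varepsilon|\le W$ and $\alpha\ge0$. The case $\alpha=0$ is Mott's, and $\alpha=1$ is the usual one-particle description of the Coulomb gap.

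Each site is independently of type $A$ (lower band) with probability $p_A$, or of type $B$ (upper band) with probability $p_B=1-p_A$, where $0<p_A<1$. Put

$$x=\varepsilon/T,\qquad h=g\mu_BH/T,\qquad p=\min(p_A,p_B),\qquad q=p_Ap_B .$$

For a large Hubbard energy each site has three states. Their grand-canonical energies, in units of $T$, are

$$A:\ (E_0,E_\uparrow,E_\downarrow)=(0,\,x,\,x+h),\qquad B:\ (E_\uparrow,E_\downarrow,E_{\uparrow\downarrow})=(0,\,h,\,x).\tag{1}$$

Here $\varepsilon$ is counted from the Fermi level in the field, and its distribution is taken to be independent of $H$. For $\alpha=0$ this is automatic away from the band edges. For $\alpha=1$ it says that the gap stays tied to the Fermi level.

Hops conserve spin and have the rate $\gamma e^{-2r/a}\min(1,e^{-\Delta E})$, where $\Delta E$ is the change of total energy. A singly occupied site flips from $\downarrow$ to $\uparrow$ at the rate $1/\tau_s$, and back at the rate $e^{-h}/\tau_s$. We write

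$$s=\ln(\gamma\tau_s),\qquad G_*=e^2\gamma/T .$$

As in Refs. [3–5], we neglect correlations between the occupations of different sites. A three-state site has two independent deviations from equilibrium, which are described by one electrochemical potential for each spin. In linear response, the net flux of a process is its equilibrium one-way flux times the corresponding potential difference divided by $T$. We obtain a network with two nodes $(i,\uparrow)$ and $(i,\downarrow)$ per site, and with hop and flip conductances

$$G^\sigma_{ij}=G_*e^{-2r_{ij}/a}\min\{P^\sigma_i\bar P^\sigma_j,\ \bar P^\sigma_iP^\sigma_j\},\qquad G^{\rm flip}_i=G_*e^{-s}P_i(\downarrow).\tag{2}$$

Here $\bar P_i^\sigma$ and $P_i^\sigma$ are the Gibbs probabilities of the two states of site $i$ that are related by adding an electron of spin $\sigma$.

Let $x^\pm=\max(\pm x,0)$, and let $A_i,B_i$ be the indicators of the two types. Each partition function, counted from its ground state, lies between 1 and 3. Hence $G^\sigma_{ij}/G_*$ lies between $e^{-\xi^\sigma_{ij}}/9$ and $e^{-\xi^\sigma_{ij}}$, where

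$$\begin{aligned}\xi^\downarrow_{ij}&=2r_{ij}/a+\max\{x_i^++x_j^-+hA_i,\ x_j^++x_i^-+hA_j\},\\ \xi^\uparrow_{ij}&=2r_{ij}/a+\max\{x_i^++x_j^-+hB_j,\ x_j^++x_i^-+hB_i\}.\end{aligned}\tag{3}$$

The smaller of these two exponents is the one used in Refs. [4,5].

Call a site *magnetic* if its ground state is singly occupied, that is, if it is of type $A$ with $x<0$ or of type $B$ with $x>0$. Then

$$G^{\rm flip}_i\le G_*e^{-s-h}\ \text{ on all sites},\qquad G^{\rm flip}_i\ge\tfrac13G_*e^{-s-h}\ \text{ on magnetic sites}.\tag{4}$$

The sample is an $L\times L$ square. The sites in the two half-strips to its left and right serve as electrodes, with both nodes held at the electrode potential. We keep the resistors that have an end in the square. By $1/\rho$ we mean any limit point of the mean conductance as $L\to\infty$. All bounds below hold for every such limit point.

## 3. Temperature behavior of resistance

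Fix a level $\xi$, and measure lengths in units of $a\xi/2$ and $x$ in units of $\xi$. The sites then have intensity $\lambda(\xi)|x|^\alpha d^2r\,dx$, with

$$\lambda(\xi)=\nu T^{1+\alpha}(a/2)^2\xi^{3+\alpha}.$$

At $H=0$ the condition $\xi^\sigma_{ij}\le\xi$ becomes

$$D_{ij}\equiv|{\bf r}_i-{\bf r}_j|+\tfrac12\big(|x_i|+|x_j|+|x_i-x_j|\big)\le1 .\tag{5}$$

The graph (5) has a percolation threshold $\lambda_c\in(0,\infty)$. We use two established facts about it.

**(P1)** For $\lambda<\lambda_c$, the probability that a cluster of diameter greater than $n$ meets a given unit square is at most $Ce^{-bn}$, with $b>0$ [10].

**(P2)** For $\lambda>\lambda_c$ and large $L$, an $L\times L$ square is crossed from left to right with probability at least $1-e^{-bL}$, with $b>0$ (Ref. [11], Theorem 2.4 and its application to the Mott graph).

Define $\xi_0$ by $\lambda(\xi_0)=\lambda_c$:

$$\xi_0=(T_0/T)^{(1+\alpha)/(3+\alpha)},\qquad T_0^{1+\alpha}=4\lambda_c/\nu a^2 .$$

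At $H=0$ the two spin layers are identical, so the flips carry no current. For every $\tau_s$ we therefore have the Mott or Efros–Shklovskii law, as proved in Ref. [12]:

$$\ln[G_*\rho(0)]=\xi_0\,[1+o(1)],\qquad T\to0 .\tag{6}$$

## 4. Magnetoresistance

Let ${\rm med}$ denote the middle one of three numbers, and put

$$M_\pm={\rm med}\big\{\xi_0+(q\pm\delta)h,\ \ s+h,\ \ \xi_0+(p\pm\delta)h\big\}.$$

**Main result.** *For every $\delta\in(0,q)$ there is $\eta_0>0$ with the following property. For every $\eta_1\in(0,\eta_0)$ there is a constant $C$ such that*

$$M_--C\ \le\ \ln(G_*\rho)\ \le\ M_++C\tag{7}$$

*whenever $\xi_0\ge1$, $W\ge2T\xi_0$, $\eta_1\xi_0\le h\le\eta_0\xi_0$ and $0<\tau_s\le\infty$. The constants depend only on $\alpha$, $p_A$, $\delta$ and, in the case of $C$, on $\eta_1$.*

The three branches have a simple origin. Consider a bond with $x_i-x_j\ge h$. By (3), the field adds $h$ to its $\downarrow$ exponent if the upper site is of type $A$. It adds $h$ to its $\uparrow$ exponent if the lower site is of type $B$.

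If spin is conserved, the current must stay in one layer, and the better layer is penalized on a fraction $p$ of its bonds. If spins flip freely, a bond is penalized only when both layers are, which happens with probability $q<p$. Between the two resulting thresholds, current can cross the sample only by flipping spins, so the flips set the resistance.

Appendix 1 proves that the percolation thresholds shift by these amounts. It also shows that flips on the magnetic sites alone suffice to reach the lower threshold. Appendix 2 deduces four inequalities. With $\xi_F^\pm=\xi_0+(q\pm\delta)h$ and $\xi_C^\pm=\xi_0+(p\pm\delta)h$, they are

$$1/\rho\le CG_*e^{-\xi_F^-},\qquad 1/\rho\le CG_*\big(e^{-\xi_C^-}+e^{-s-h}\big),\tag{8}$$

$$1/\rho\ge C^{-1}G_*e^{-\xi_C^+},\qquad 1/\rho\ge C^{-1}G_*\min\big(e^{-\xi_F^+},e^{-s-h}\big).\tag{9}$$

Up to an additive constant, (8) bounds $\ln(G_*\rho)$ below by $\max\{\xi_F^-,\min(\xi_C^-,s+h)\}=M_-$. Similarly, (9) bounds it above by $\min\{\xi_C^+,\max(\xi_F^+,s+h)\}=M_+$. This proves (7).

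To display the MR, introduce the zero-field time of a critical hop, $\tau_h=e^{\xi_0}/\gamma$, and put $\Delta=\ln(\tau_h/\tau_s)=\xi_0-s$. Equations (6) and (7) give

$$\ln\frac{\rho(H)}{\rho(0)}={\rm med}\{qh,\ h-\Delta,\ ph\},\tag{10}$$

with an error of at most $\delta h+o(h)$ as $T\to0$.

For $\tau_s\ge\tau_h$ the slope is $p$ throughout. For $\tau_s<\tau_h$ there are three successive regimes:

| Range of field | $\ln[\rho(H)/\rho(0)]$ | Limiting process |
|---|---|---|
| $h<\Delta/(1-q)$ | $qh$ | hops, with spins relaxed |
| $\Delta/(1-q)<h<\Delta/(1-p)$ | $h-\Delta$ | spin flips |
| $h>\Delta/(1-p)$ | $ph$ | hops within one spin layer |

In the middle regime the error $\delta h$ drops out. Take $\delta<p^2/2$ and

$$(1-p+\delta)h\le\Delta\le(1-q-\delta)h .\tag{11}$$

This range is not empty, because $p-q=p^2$. In it $M_+=M_-=s+h$, and (7) becomes

$$\boxed{\ e^{-C}\le\frac{\rho}{(T\tau_s/e^2)\,\exp(g\mu_BH/T)}\le e^{C}\ }\tag{12}$$

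The activation energy is exactly the Zeeman splitting. The localization radius, the density of states and $\gamma$ affect only the position of the window (11) and the bounded factor.

This slope is the largest possible at any field. Each product of probabilities in (2) contains at most one factor $P(\downarrow)$, and all partition functions decrease with $h$. Thus $e^h$ times any conductance is nondecreasing in $h$. By Rayleigh's monotonicity law,

$$\rho(H)\,e^{-g\mu_BH/T}\ \text{ is nonincreasing in $H$ at fixed $T$ and $\tau_s$.}\tag{13}$$

## 5. Discussion

Equation (12) accounts for two features that motivated Ref. [2]: an activated law that develops from variable range hopping, and a dependence on the field through $H/T$. It needs no fitted shape of the UHB, and it includes the case of a Coulomb gap. For bands of equal weight the window is $4\Delta/3<h<2\Delta$.

Equation (10) also determines what a measured slope means. The apparent $g$-factor is $qg\le g/4$ on the first branch, $g$ on the second, and $pg\le g/2$ on the third. For bands of equal weight, the theory of Refs. [4,5] underestimates the weak-field logarithmic MR by a factor of two whenever $\tau_s\ge\tau_h$. By (13), if $\tau_s$ does not depend on the field, the apparent value never exceeds the true one.

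Ref. [2] extracted $g=1.7$ for a Si MOSFET, close to the bare value. For a GaAs heterostructure it extracted $g=0.12$, about a quarter of the bulk value, and ascribed the reduction to confinement. Equation (10) allows a reduction of this size with an unchanged $g$. We offer this only as a possibility. We have fitted no data, and the exponents in these experiments are not asymptotically large.

The two mechanisms can be told apart. Activation out of a tail depends exponentially on the position of the Fermi level and does not involve $\tau_s$. In the window (11), $\rho$ follows $\tau_s$ and has no exponential dependence on the Fermi level. Since (7) is uniform in $\tau_s$, it also applies when $\tau_s$ depends on $T$ and $H$.

The result has the following limits.

- It concerns the network (2). Intersite correlations [13], exchange between sites and hops accompanied by a spin flip are omitted.
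- The two bands have the same localization radius and proportional densities of states. A Fermi level moving through a steep tail, as in Ref. [2], is a separate effect.
- We have not computed $\eta_0$ or proved that the window persists up to the saturation field.
- Nothing is claimed about the metallic side of the transition.

## 6. Summary

In 2D hopping over two Hubbard bands, spin relaxation controls the exponent of the Zeeman MR. For fields that are weak on the scale of the hopping band, the MR is given by (10) for every relaxation time. The known coefficient $p(1-p)$ is one of three branches. With conserved spin the coefficient is $p$. Between them lies a window in which the resistivity obeys the Arrhenius law (12), with the bare Zeeman energy and a prefactor set by $\tau_s$.

## Appendix 1. Shift of the percolation threshold

We compare derivatives of a connection probability by a local modification, following the idea of Aizenman and Grimmett [14]. We use the Mecke and Russo formulas for Poisson processes [15]. Constants may depend on $\alpha$ and $p_A$, and further dependence is shown by a subscript.

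### The graphs

Use the units of Section 3 at level $\xi$. Put $\eta=h/\xi\le1/4$ and $D^\sigma_{ij}=\xi^\sigma_{ij}/\xi$. Sites with $|x|>1$ are isolated and are dropped. Let $m$ be the intensity measure of the remaining sites, including their types. We treat $\lambda\in[\lambda_c/4,4\lambda_c]$ as a free parameter.

Equation (3) gives three properties.

(a) $D_{ij}\le D^\sigma_{ij}\le D_{ij}+\eta$.

(b) If $x_i-x_j\ge\eta$, then $D^\downarrow_{ij}=D_{ij}+\eta A_i$ and $D^\uparrow_{ij}=D_{ij}+\eta B_j$.

(c) Reducing $|x_i|$ at fixed sign, type and position does not increase $D_{ij}$ or $D^\sigma_{ij}$.

Call a pair *firm* if $D\le1-\eta$, and *marginal* if $1-\eta<D\le1$.

Keep only the sites in a rectangle $S$, tiled by square cells whose side lies between $1/20$ and $1/10$. Let $X$ and $Y$ be unions of cells. A site is *active* if it is magnetic or lies in $X\cup Y$. For an integer $R\ge1$, a site is *secure* if a chain of at most $R$ firm pairs joins it to an active site.

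We consider four graphs, each with an associated number $\kappa$.

| Graph | Edges | $\kappa$ |
|---|---|---|
| $\mathcal G^\downarrow$ | $D^\downarrow\le1$ | $p_A$ |
| $\mathcal G^\uparrow$ | $D^\uparrow\le1$ | $p_B$ |
| $\mathcal G^F$ | $\min(D^\uparrow,D^\downarrow)\le1$ | $q$ |
| $\mathcal G^R$ | firm pairs, and edges of $\mathcal G^F$ with both ends secure | $q$ |

For the first three graphs we set $R=0$ and regard every site as secure. In all four, every firm pair is an edge, every edge is firm or marginal, and adding a site never removes an edge.

Let $\theta(\lambda)$ be the probability that $X$ is connected to $Y$ in the chosen graph. Let $\theta_0(\lambda)$ be the same probability in the *reference graph*, whose edges are the pairs with $D\le1-\kappa\eta$.

**Lemma.** *For each $\delta>0$ one can choose $R$ (for $\mathcal G^R$) and $\eta_*>0$ so that, for all $\eta\le\eta_*$, all $\lambda\in[\lambda_c/2,2\lambda_c]$ and all $S,X,Y$,*

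$$\theta_0(\lambda e^{-\delta\eta})\le\theta(\lambda)\le\theta_0(\lambda e^{\delta\eta}).\tag{14}$$

To prove it, give each pair an independent uniform label in $[0,1]$. A pair follows the rule of the chosen graph if its label is at most $t$, and the reference rule otherwise. Let $f_{ij}$ and $f^0_{ij}$ be the edge indicators under the two rules, and let $\theta(t,\lambda)$ be the connection probability.

An added site is *pivotal* if it creates a connection. A pair is *pivotal* if declaring it an edge or a non-edge decides the connection, with all other pairs unchanged. For a region $\Lambda$ put

$$I(\Lambda)=\int_\Lambda P(z\text{ is pivotal})\,dm(z).$$

The Russo and Mecke formulas give

$$\lambda\,\partial_\lambda\theta=I(S),\qquad \partial_t\theta=\iint_{x_i>x_j}\big\langle{\bf 1}(ij\text{ pivotal})\,(f_{ij}-f^0_{ij})\big\rangle\,dm(i)\,dm(j),\tag{15}$$

where $i$ and $j$ are added to the process. Only marginal pairs contribute to the second integral.

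### A local estimate

Let $\Lambda$ be the intersection of $S$ with a square made of cells. Let $\Lambda^\circ$ be the part of $\Lambda$ farther than 1 from $S\setminus\Lambda$. Suppose that $i,j\in\Lambda^\circ$, and that an event $\mathcal E$ depends only on the Poisson sites in $\Lambda^\circ$. We claim that

$$P(ij\text{ pivotal},\ \mathcal E)\le C_\Lambda\,P(\mathcal E)\,I(\Lambda).\tag{16}$$

Here $C_\Lambda$ depends on the side of the square, but not on $R$, $\eta$, $t$, $S$, $X$ or $Y$.

Let $\omega$ be the configuration outside $\Lambda$. Call a site $y\in\Lambda$ an *$X$-port* if it lies in $X$, or if, for at least one choice of its type, it is connected to $X$ in $\omega+y$ when $y$ is declared secure. Define $Y$-ports in the same way. Put

$$v_X(\omega)=\int_\Lambda P(y\text{ is an $X$-port}\mid\omega)\,dm(y),\qquad w=\big\langle{\bf 1}(\omega\text{ has no connection})\,v_Xv_Y\big\rangle .$$

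*Step 1: the left side of (16) is at most $CP(\mathcal E)w$.*

Suppose that $ij$ is pivotal. Then $\omega$ has no connection, and there is a path from $X$ to $Y$ through $ij$.

First let $\Lambda$ contain no cell of $X\cup Y$. Let $y_0$ be the first site of the path that lies in $\Lambda$ or is joined to a site of $\Lambda$ by at most $R$ firm pairs. The security of the earlier sites does not depend on $\Lambda$.

If $y_0\in\Lambda$, put $y=y_0$. Otherwise let $y$ be the end of a shortest firm chain from $y_0$ to $\Lambda$. In that case, giving $y$ the type that makes it magnetic makes $y_0$ secure. In both cases $y$ is an $X$-port. It lies in $\Lambda\setminus\Lambda^\circ$, since it has a neighbor outside $\Lambda$.

Starting from the other end of the path gives a $Y$-port $z\in\Lambda\setminus\Lambda^\circ$. We have $y\ne z$, since otherwise $X$ and $Y$ would be connected without $ij$.

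The event $\mathcal E$ is independent of all sites outside $\Lambda^\circ$. Summing over $y$ and $z$ with the Mecke formula gives the bound $P(\mathcal E)w$.

If $\Lambda$ contains a cell of $X$, then $v_X$ is at least the measure of one cell, and we omit the sum over $y$ at the cost of a constant. The same applies to $Y$.

*Step 2: $w\le C_\Lambda I(\Lambda)$.*

By (c), a port remains a port when its $|x|$ is reduced. Hence the ports with $|x|\le1/2$ that already have a suitable type carry at least a fraction $2^{-1-\alpha}p$ of $v_X$, and likewise of $v_Y$.

Add to $\omega$ two such ports $y$ and $z$. In each of the $N$ cells of $\Lambda$, also add one type-$B$ site with $0<x<1/10$. These $N$ sites are active and are joined to one another by firm chains. Each of $y,z$ has $D<3/4$ with the new site in its own cell. So $y$ and $z$ are secure, and $X$ is connected to $Y$.

If $\omega$ had no connection, one of the $N+2$ successive additions was pivotal. Integrating over the added sites gives

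$$w\le C_\Lambda\sum_{k=0}^{N+1}\int_{\Lambda^{k+1}}P\big(z_{k+1}\text{ is pivotal for }\omega+z_1+\dots+z_k\big)\,dm^{k+1}.$$

On the event that $\Lambda$ holds exactly $k$ sites, the Poisson process in $\Lambda$ has density $e^{-m(\Lambda)}/k!$ with respect to $m^k$. The $k$-th integral is therefore at most $k!\,e^{m(\Lambda)}I(\Lambda)$. This proves (16).

### Cancellation of the first order

In (15), write ${\bf r}_i={\bf r}_j+\ell\,{\bf e}$ with $|{\bf e}|=1$, and put

$$\ell_0=1-\tfrac12\big(|x_i|+|x_j|+|x_i-x_j|\big).$$

The pair is marginal for $\ell_0-\eta<\ell\le\ell_0$, and the radial measure is $\ell\,d\ell$.

Let ${\bf r}_j$ range over a unit square $Q$. Choose boxes $\Lambda_1$ and $\Lambda_R$ around $Q$, of sides $O(1)$ and $O(R+1)$. They are chosen so that $\Lambda_1^\circ$ and $\Lambda_R^\circ$ contain all points of $S$ within distances $1$ and $2R+4$ of $Q$, respectively. We split the integral into three parts.

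*Exceptional parameters.* These are the values of $({\bf r}_j,x_i,x_j,{\bf e})$ for which $x_i-x_j<\eta$, or $0<\ell_0<\eta$, or ${\bf r}_j+\ell_0{\bf e}$ lies within $\eta$ of a cell boundary. They have measure $O(\eta)$. The integral over $\ell$ gives another factor $\eta$. By (16), they contribute at most $C\eta^2I(\Lambda_1)$.

*A second nearly marginal pair.* For the other parameters, place $i$ at $\ell=\ell_0$. Let $\mathcal E$ be the event that some pair other than $ij$, with an end within $2R+2$ of ${\bf r}_j$, has $|D-1|\le2\eta$. This condition confines one Poisson site to an annulus of area $O(\eta)$, so $P(\mathcal E)\le C_R\eta$. By (16), $\mathcal E$ contributes at most $C_R\eta^2I(\Lambda_R)$.

*The remaining configurations.* Outside $\mathcal E$, for every $\ell\in(\ell_0-\eta,\ell_0]$, the only marginal pair with an end within $2R+2$ of ${\bf r}_j$ is $ij$. The firm pairs and the cell containing $i$ do not change with $\ell$.

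Let $K$ be the set of sites within $R$ firm steps of $i$ or $j$, including $i$ and $j$. The types in $K$ can affect only marginal pairs with an end within $2R+1$ of ${\bf r}_j$, hence only $ij$. So whether $ij$ is pivotal depends neither on $\ell$ nor on the types in $K$. We may therefore average $f_{ij}$ over these types.

By (b), this average equals $1-\kappa$ for the first three graphs.

For $\mathcal G^R$ we must also allow for an insecure end. If $ij$ is pivotal, a path leads from $i$ to $X\cup Y$ without using $ij$. Either it arrives within $R$ firm steps, and $i$ is secure, or its first $R$ steps are firm and visit $R$ further sites. Each of those sites is independently magnetic with probability at least $p$. Thus $i$ is insecure with probability at most $(1-p)^R$, and the same holds for $j$.

In all cases, then, the average of $f_{ij}$ differs from $1-\kappa$ by at most $\epsilon_R$. Here $\epsilon_R=2(1-p)^R$ for $\mathcal G^R$, and $\epsilon_R=0$ for the other graphs.

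The reference rule gives an edge for $\ell\le\ell_0-\kappa\eta$, and

$$(1-\kappa)\int_{\ell_0-\eta}^{\ell_0}\ell\,d\ell-\int_{\ell_0-\eta}^{\ell_0-\kappa\eta}\ell\,d\ell=\tfrac12\kappa(1-\kappa)\eta^2 .$$

By (16) with the box $\Lambda_1$, this part contributes at most $C(\eta^2+\eta\epsilon_R)I(\Lambda_1)$, with $C$ independent of $R$.

Summing the three parts over the squares $Q$ gives

$$|\partial_t\theta|\le\eta\,\big(C\epsilon_R+C_R\eta\big)\,\lambda\,\partial_\lambda\theta .$$

Choose first $R$ and then $\eta_*$ so that the bracket is at most $\delta$. Then $\theta(t,\lambda e^{\delta\eta(t-1)})$ is nondecreasing in $t$, and $\theta(t,\lambda e^{-\delta\eta(t-1)})$ is nonincreasing. Comparing $t=0$ with $t=1$ proves (14).

## Appendix 2. Bounds on the conductance

Put $u=\delta h/\xi_0$. All levels used below lie in $[\xi_0,\xi_0+h]$, so $\delta\eta\le u$. We choose $\eta_0$ small enough that $u\le1$ and the Lemma applies. Constants may now depend on $\delta$ and $\eta_1$.

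After a rescaling by $1-\kappa\eta$, the reference graph at intensity $\lambda(\xi)$ becomes the graph (5) at intensity

$$\lambda_c\big[(\xi-\kappa h)/\xi_0\big]^{3+\alpha}.\tag{17}$$

### Upper bounds

Suppose that $\xi\le\xi_0+(\kappa-\delta)h$. Even after multiplication by $e^{\delta\eta}$, the intensity (17) is at most

$$\lambda_c(1-u)^3e^u\le\lambda_ce^{-2\delta\eta_1}.$$

Apply (14) with $X$ covering a unit square $Q$, and with $Y$ a rim of width at least 1 along the boundary of a large square around $Q$. By (P1), the largest diameter $d_Q$ of a cluster meeting $Q$ has an exponential tail, uniformly in the allowed parameters. This holds for $\mathcal G^F$ at $\xi=\xi_F^-$, and for both $\mathcal G^\uparrow$ and $\mathcal G^\downarrow$ at $\xi=\xi_C^-$.

The conductance is the minimum of the dissipation $\sum G(\nabla\varphi)^2$ over potentials with the boundary values 0 and 1. Let $\psi({\bf r})=\min(1,\max(0,r_1/L))$, with $L$ in the scaled units. Define a trial potential on the clusters of the graph in the whole plane as follows:

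- On a cluster that meets both half-planes $r_1<0$ and $r_1>L$, put $\varphi_i=\psi({\bf r}_i)$.
- On any other cluster that meets $r_1>L$, put $\varphi=1$.
- On each remaining cluster, let $\varphi$ be the value of $\psi$ at its leftmost site.

The boundary conditions hold, and $|\varphi_i-\psi({\bf r}_i)|\le d_Q/L$ for $i\in Q$. Edges inside clusters dissipate only in the first case. Those clusters have diameter at least $L$, so the mean contribution of their edges vanishes as $L\to\infty$.

Any other hop has $D^\sigma\ge\max(1,D)$. Since $\xi\ge1$, its conductance is at most

$$G_*e^{1-\xi}e^{-D_{ij}}\le G_*e^{1-\xi}\,e^{-|{\bf r}_i-{\bf r}_j|}\,e^{-|x_i|/2}\,e^{-|x_j|/2}.$$

Put $n_Q=\sum_{i\in Q}e^{-|x_i|/2}$, summed over sites of all energies. Its moments are bounded uniformly in $W$. The mean dissipation in these hops is at most

$$\frac{CG_*e^{-\xi}}{L^2}\sum_{Q,Q'}e^{-|Q-Q'|}\Big\langle n_Qn_{Q'}\big(1+|Q-Q'|+d_Q+d_{Q'}\big)^2\Big\rangle\le C'G_*e^{-\xi}.$$

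Here $Q$ runs over the $O(L^2)$ unit squares meeting the sample, $Q'$ runs over all unit squares, and $|Q-Q'|$ is the distance between their centers. The last step is Hölder's inequality.

For the first bound in (8), use the clusters of $\mathcal G^F$ at $\xi_F^-$ for both nodes of each site. The flips then dissipate nothing.

For the second bound, use the clusters of $\mathcal G^\sigma$ at $\xi_C^-$ in layer $\sigma$. The drop across a flip in $Q$ is at most $(d_Q^\uparrow+d_Q^\downarrow)/L$. It vanishes when $|x_i|>1$, because such a site is isolated in both layers. By (4) and Hölder's inequality, the flips add at most $CG_*e^{-s-h}$. This proves (8).

### Lower bounds

Let $S$ be the sample together with electrode strips $X$ and $Y$ of width at least 1. We use two subnetworks:

(i) the spin layer with $\kappa=p$, restricted to hops with exponent at most $\xi=\xi_C^+$;

(ii) both layers, restricted to hops with exponent at most $\xi=\xi_F^+$, together with the flips on magnetic sites.

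A connection in $\mathcal G^R$ implies a connection in (ii). Indeed, firm pairs are open in both layers. At a secure site one can change layer by following a firm chain to an active site, flipping there, and returning. From the resulting walk keep a piece that runs from $X$ to $Y$ with no intermediate site in $X\cup Y$. That piece flips only on magnetic sites.

Now delete each site independently with probability $\beta=1-e^{-u/4}$. For either subnetwork, (14) and (17) compare the thinned system with the graph (5) at an intensity of at least

$$\lambda_c(1+u)^3e^{-5u/4}\ge\lambda_ce^{u/4}\ge\lambda_ce^{\delta\eta_1/4}.$$

By (P2), the thinned subnetwork fails to connect the electrodes with probability at most $e^{-bL}$.

We convert this into many disjoint paths by the argument of Ref. [16]. If the original subnetwork has at most $k$ node-disjoint crossings, Menger's theorem gives at most $k$ nodes whose removal destroys all crossings. The sites carrying these nodes are all deleted with probability at least $\beta^k$. Hence

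$$P(\text{at most $k$ disjoint crossings})\le\beta^{-k}e^{-bL}.$$

Since $\beta$ is bounded below, this tends to zero for $k=\lfloor b'L\rfloor$ with a small constant $b'>0$.

With probability tending to one, there are therefore at least $b'L$ disjoint crossings, and they use at most $CL^2$ nodes in total. Let their lengths be $l_1,l_2,\dots$, and let $G_{\min}$ be a lower bound on the conductances in the subnetwork. Rayleigh's law and the Cauchy–Schwarz inequality bound the conductance of the sample below by

$$G_{\min}\sum_n\frac1{l_n}\ge G_{\min}\,\frac{(b'L)^2}{CL^2}.$$

In case (i) we can take $G_{\min}=\frac19G_*e^{-\xi_C^+}$. In case (ii), by (4), we can take $G_{\min}=\frac19G_*\min(e^{-\xi_F^+},e^{-s-h})$. This proves (9).
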